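\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Normal subgroups of odd order in M-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
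A finite group is an M-group if all its irreducible characters are induced from linear characters. Dornhoff asked whether this property passes to normal subgroups. It does not in general, but the question is open for normal subgroups $N$ of odd order. We give a positive answer when $N$ has Fitting height at most $3$, and more generally when $N$ has this property modulo a normal subgroup with abelian Sylow subgroups. The ambient M-group is arbitrary. Earlier theorems of Loukaki and Huang--Hua require it to have odd order and, in addition, either only two prime divisors or Fitting height at most $3$. Our result follows from a criterion which treats one prime at a time. We do not settle the question for all $N$ of odd order.
\end{abstract}

\section{Introduction}

An irreducible character of a finite group $G$ is \emph{monomial} if it is induced from a linear character of a subgroup. If every $\chi\in\Irr(G)$ is monomial, then $G$ is called an \emph{M-group}. These groups are solvable by Taketa's theorem. Dornhoff~\cite{Dornhoff} proved in 1967 that normal Hall subgroups of M-groups are M-groups, and he asked whether the same holds for all normal subgroups. Dade~\cite{Dade73} and van der Waall~\cite{Waall} independently found an M-group of order $2^9\cdot 7$ with a subgroup of index $2$ that is not an M-group. No counterexample is known in which the normal subgroup has odd order.

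The known positive results restrict the ambient group. Let $G$ be an M-group of odd order. Then all normal subgroups of $G$ are M-groups if $G$ is nilpotent-by-supersolvable (Parks~\cite{Parks}), or if $|G|$ has only two prime divisors (Loukaki~\cite{LoukakiThesis}, see also Lewis~\cite{Lewis}). For groups with two prime divisors, normal subgroups of Fitting height at most $3$ are treated separately in \cite{LoukakiExt}. Very recently, Huang--Hua~\cite[Corollary~C]{HH} settled the case where $G$ itself has Fitting height at most $3$. In our first theorem all hypotheses concern the normal subgroup. The group $G$ may have even order and any Fitting height.

\begin{Thm}\label{mainheight}
Let $N$ be a normal subgroup of odd order of an M-group. Suppose that $N$ has a normal subgroup $A$ with abelian Sylow subgroups such that $N/A$ has Fitting height at most $3$. Then $N$ is an M-group.
\end{Thm}

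This applies to all $N$ of odd order with Fitting height at most $3$ or derived length at most $4$. The parity assumption cannot be dropped, because the example of Dade and van der Waall has Fitting height at most $3$.

We deduce Theorem~\ref{mainheight} from a statement on individual characters. For a prime $p$, we write $\OO^{pp'p}(N):=\OO^p(\OO^{p'}(\OO^p(N)))$.

\begin{Thm}\label{mainlocal}
Let $N$ be a normal subgroup of odd order of an M-group $G$ and let $\chi\in\Irr(N)$. Suppose that every prime divisor $p$ of $\chi(1)$ satisfies one of the following conditions:
\begin{enumerate}[(1)]
\item $N$ has abelian Sylow $p$-subgroups.
\item $\OO^{pp'p}(N/\OO_p(N))$ is nilpotent.
\end{enumerate}
Then $\chi$ is monomial.
\end{Thm}

Huang and Hua obtain their result by showing that $G$ is a \emph{super} M-group, i.\,e. every primitive character of a subgroup which induces irreducibly is linear. They also construct an M-group of odd order without this property, and that group satisfies the hypothesis on $N$ in Theorem~\ref{mainheight}. We therefore work with the linear limits of Dade--Loukaki~\cite{DL}. These are essentially unique, so we can choose a different sequence of reductions for each prime $p$ in order to show that the limit is $p$-nilpotent.

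Linear limits are discussed in the next section. In Section~\ref{secgood} we transfer monomiality from $G$ to certain $p$-sections of $N$. Here we build on a construction of Loukaki~\cite{LoukakiExt} in the form given by Huang--Hua, and on two theorems of Dade~\cite{Dade81}. Theorems~\ref{mainheight} and \ref{mainlocal} are proved in Section~\ref{secproof}.

\section{Linear limits}

Our notation follows \cite{Isaacs}, and stabilizers are indicated by subscripts. A linear character $\mu$ factors uniquely as $\mu=\mu_p\mu_{p'}$ into characters of $p$-power order and of $p'$-order. A symplectic $\FF_pG$-module is \emph{hyperbolic} if it has a submodule $U$ with $U=U^\perp$. It is \emph{anisotropic} if $0$ is its only totally isotropic submodule. Anisotropic modules are completely reducible, and their submodules are again symplectic and anisotropic. We need the following results.

\begin{Thm}\label{known}
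Let $p$ be an odd prime, $G$ a solvable group and $V$ a symplectic $\FF_pG$-module.
\begin{enumerate}[(i)]
\item\label{dadehyp} \textup{(Dade~\cite[Theorem~3.2]{Dade81})} If $V$ is hyperbolic for a subgroup of $p$-power index in $G$, then $V$ is hyperbolic.
\item\label{dademon} \textup{(Dade~\cite{Dade81})} If $\chi\in\Irr(G)$ is monomial of $p$-power degree and $J\unlhd G$, then the irreducible constituents of $\chi_J$ are monomial.
\item\label{cyc} \textup{(Loukaki~\cite[Theorem~A]{LoukakiHyp})} If $|G|$ is odd and $V$ is hyperbolic for every cyclic subgroup of $G$, then $V$ is hyperbolic.
\end{enumerate}
\end{Thm}

A \emph{triple} $(T,L,\psi)$ consists of a solvable group $T$, a subgroup $L\unlhd T$ and $\psi\in\Irr(L)$. We do not assume that $\psi$ is invariant. The \emph{center} of the triple is $Z:=\Z(\psi^T)$. This is the largest normal subgroup of $T$ inside $L$ on which $\psi$ is a multiple of a $T$-invariant linear character $\lambda$. We call $\lambda$ the \emph{central character} and $L/Z$ the \emph{section} of the triple.

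Suppose that $A\unlhd T$, $A\le L$ and that $\psi_A$ has a linear constituent $\mu$. Let $\psi_\mu\in\Irr(L_\mu|\mu)$ be the Clifford correspondent of $\psi$. The passage to $(T_\mu,L_\mu,\psi_\mu)$ is called a \emph{step}, and a triple reached by a sequence of steps is called a \emph{reduction}. Since $A$ can be replaced by $AZ$, every proper step is a sequence of \emph{minimal} steps, in which $A/Z$ is a chief factor of $T$. A triple without proper steps is a \emph{limit}.

Let $(T^*,L^*,\psi^*)$ be a reduction of $(T,L,\psi)$. Then $L^*=T^*\cap L$ and $(\psi^*)^L=\psi$, and the new center contains $Z$. The following facts are obtained step by step from Clifford theory.
\begin{enumerate}[(R1)]
\item $T_\psi=(T^*)_{\psi^*}L$.
\item Let $L\le L_1\unlhd T_1\le T$ and $\psi_1\in\Irr(L_1|\psi)$. Then the same steps yield a reduction $(T^*\cap T_1,T^*\cap L_1,\psi_1^*)$ of $(T_1,L_1,\psi_1)$ such that $\psi_1^*$ lies over $\psi^*$.
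\item If all characters in $\Irr(T|\psi)$ are monomial, then so are all characters in $\Irr(T^*|\psi^*)$. Indeed, the Clifford correspondent of a monomial character with respect to a linear character of a normal subgroup is monomial (see \cite[Problem~6.11]{Isaacs}).
\end{enumerate}

The next two lemmas belong to the theory of Dade--Loukaki~\cite{DL}. We include proofs of the versions needed here.

\begin{Lem}\label{structure}
Let $(T,L,\psi)$ be a limit with center $Z$ and central character $\lambda$. For a prime $p$ let $V_p:=\OO_p(L/Z)$.
\begin{enumerate}[(i)]
\item $V_p$ is an anisotropic symplectic $\FF_pT$-module with respect to $(xZ,yZ)\mapsto\lambda([x,y])$.
\item If $L/Z$ is nilpotent, then $\lambda$ is fully ramified in $L$. In particular, $\psi$ is $T$-invariant.
\item If $L/Z$ is not nilpotent, then there is a prime divisor $p$ of $\psi(1)$ such that $L$ has non-abelian Sylow $p$-subgroups and $L/Z$ is not $p$-nilpotent.
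\end{enumerate}
\end{Lem}
\begin{proof}
We may assume that $\Ker(\psi^T)=1$. Then $\lambda$ is faithful, $Z\le\Z(T)$ and $Z$ contains every abelian normal subgroup of $T$ which lies in $L$. Let $F:=\F(L)$, so that $\Z(F)=Z$ and $F/Z=\F(L/Z)$. If $F$ had class $c\ge3$, then $\gamma_{c-1}(F)$ would be abelian and non-central. Hence, $F/Z$ is abelian. If $V_p$ had exponent $p^e$ with $e\ge2$, then the $p^{e-1}$-th powers in $V_p$ would have an abelian preimage. So $V_p$ is elementary abelian. Totally isotropic submodules also have abelian preimages. This proves (i), and (ii) follows from \cite[Theorem~2.31]{Isaacs}.

Now let $F<L$ and choose a prime $s$ with $\OO_s(L/F)\ne1$. This group acts faithfully on $F/Z$. It centralizes the completely reducible module $V_s$, so it acts non-trivially on $V_p$ for some $p\ne s$. This prime has the properties stated in (iii).
\end{proof}

\begin{Lem}\label{unique}
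All limits of a given triple have isomorphic sections. In particular, if some reduction has a $p$-nilpotent section, then every limit has a $p$-nilpotent section.
\end{Lem}
\begin{proof}
Let $(T,L,\psi)$ have center $Z$ and central character $\lambda$. By induction on $|T|$, it suffices to show that any two minimal steps, given by $(A,\mu)$ and $(B,\nu)$, can be continued to limits with isomorphic sections. If $[A,B]\le\Ker(\psi^T)$, then $\psi_{AB}$ has linear constituents. These are conjugate in $L$, so the two steps can be continued to conjugate triples.

Otherwise $A\cap B=Z$, and $(a,b)\mapsto\lambda([a,b])$ is a non-degenerate pairing of the chief factors $A/Z$ and $B/Z$. Thus $B/Z$ permutes the extensions of $\lambda$ to $A$ regularly, and vice versa. With $H:=T_\mu\cap T_\nu$ we obtain $T_\mu=AH$ and $T_\nu=BH$. In a module affording $\psi$, the characters $\psi_\mu$ and $\psi_\nu$ are afforded by the weight spaces of $\mu$ and $\nu$. Both spaces are irreducible under $H\cap L$. A non-zero vector of weight $\mu$ generates a $B$-module with character $\lambda^B$. Hence, the projection from the first weight space to the second is non-zero, and $\psi_\mu$ and $\psi_\nu$ have the same restriction $\eta\in\Irr(H\cap L)$.

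Now $A$ lies in the center of $(T_\mu,L_\mu,\psi_\mu)$, and every subgroup $X$ between $A$ and $T_\mu$ satisfies $X=A(X\cap H)$. Multiplication by $A$ therefore turns a limit of $(H,H\cap L,\eta)$ into a limit of $(T_\mu,L_\mu,\psi_\mu)$ with an isomorphic section. The same holds for $B$ and $\nu$. This proves the first claim. The second follows, because further steps replace a section by a subquotient.
\end{proof}

Let a $p'$-element $b$ act on a $p$-group $D$. We call $\alpha\in\Irr(D)$ \emph{$b$-monomial} if it is induced from a $b$-invariant linear character of a $b$-invariant subgroup.

\begin{Lem}\label{hyp}
Let $\alpha\in\Irr(D)$ be $b$-monomial. Suppose that $\alpha=\eta^D$, where $Y\le D$ and $\eta\in\Irr(Y)$ are $b$-invariant and $V:=Y/\Z(\eta)$ is elementary abelian. Then $V$ with its commutator form is hyperbolic for $\langle b\rangle$.
\end{Lem}
\begin{proof}
Let $\alpha=\xi^D$, where $X\le D$ and the linear character $\xi\in\Irr(X)$ are $b$-invariant. Exactly one double coset $XdY$ contributes to Mackey's formula for $[\xi^D,\eta^D]=1$. It is $b$-invariant, so it contains a fixed point of $b$ by Glauberman's lemma \cite[Lemma~13.8]{Isaacs}. After conjugating $(X,\xi)$ we thus have $[\xi_{X\cap Y},\eta_{X\cap Y}]=1$. Let $U$ be the image of $X\cap Y$ in $V$. Since $\eta_{X\cap Y}$ has a linear constituent, $U$ is totally isotropic. Since $\eta$ vanishes outside $\Z(\eta)$, the multiplicity of that constituent is $\eta(1)/|U|$. Hence, $|U|^2=\eta(1)^2=|V|$.
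\end{proof}

\section{Characters of the ambient group}\label{secgood}

In this section $p$ is an odd prime. The following result is \cite[Proposition~3.2]{HH} in the case of a cyclic operator group. It extends work of Loukaki~\cite{LoukakiExt}.

\begin{Prop}[Huang--Hua]\label{HHprop}
Let $q\ne p$ be an odd prime and let $b$ be a $p'$-element of odd order with $q'$-part $z$. Let $b$ act on a $p$-group $P$, and let $P\rtimes\langle b\rangle$ act on a $q$-group $Q$. Suppose that some $z$-invariant irreducible character of $Q$ has trivial stabilizer in $P$. Then there exists a $b$-invariant $\rho\in\Irr(Q)$ with $P_\rho=1$ whose Glauberman correspondent in $\Irr(\C_Q(z))$ is linear and trivial on $\C_Q(z)\cap\C_Q(P)$.
\end{Prop}

We also use a consequence of the Dade--Puig theorem. Let $Q\unlhd X$, and let $J\le X$ be solvable of order coprime to $|Q|$ with $QJ\unlhd X$. Let $\rho\in\Irr(Q)$ be $X$-invariant with Glauberman correspondent $\lambda\in\Irr(\C_Q(J))$. If $\lambda$ has an extension to $\N_X(J)$ which is trivial on $J$, then $\rho$ extends to $X$. For $J$ of prime power order this holds because the character triples $(X,Q,\rho)$ and $(\N_X(J),\C_Q(J),\lambda)$ are isomorphic (see \cite{Turull}). The general case follows by induction on $|J|$.

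The next proof adapts that of \cite[Proposition~3.3]{HH}. We make no assumption on $|G|$.

\begin{Lem}\label{good}
Let $K$ be a nilpotent normal $p'$-subgroup of a finite group $G$, and let $P$ be a $p$-subgroup such that $KP$ is normal of odd order. Let $b\in\N_G(P)$ be a $p'$-element of odd order. Let $K_0\le K$ be normalized by $KP\langle b\rangle$, and let $\Omega$ be a $b$-invariant $K$-orbit on $\Irr(K_0)$. Then there exists a $b$-invariant $\rho\in\Irr(K)$ such that $P_\rho=P_\Omega$ and $\rho$ extends to
\[T:=\{g\in G_\rho:[g,b]\in K\}.\]
\end{Lem}
\begin{proof}
The orbit $\Omega$ is a direct product of orbits of the Sylow subgroups of $K$. If the claim holds in $G/\OO_{q'}(K)$ for every prime $q$, then we can inflate and multiply the resulting characters and their extensions. So let $K$ be a $q$-group. Let $z$ be the $q'$-part of $b$, and set $S:=P_\Omega$ and $J:=S\langle z\rangle$. Note that $b$ normalizes $S$.

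By coprime action, $J$ fixes a member of $\Omega$ and a character $\beta\in\Irr(K)$ above it (see \cite[Lemma~13.8, Theorem~13.28]{Isaacs}). Since $P_\beta$ stabilizes $\Omega$, we have $P_\beta=S$. The Glauberman correspondent of $\beta$ in $\Irr(\C_K(S))$ is $z$-invariant and has trivial stabilizer in $\N_P(S)/S$. We apply Proposition~\ref{HHprop} to the action of $\N_P(S)/S$ on $\C_K(S)$. Let $\rho\in\Irr(K)$ be the $S$-invariant character whose Glauberman correspondent is the character obtained there. Then $\rho$ is $b$-invariant and $\N_{P_\rho}(S)=S$, whence $P_\rho=S$. Moreover, the Glauberman correspondent $\lambda$ of $\rho$ with respect to $J$ is a linear character of $C:=\C_K(J)$ which is trivial on $C\cap\C_K(P)$.

Let $B:=\N_G(P)\cap\C_G(z)\cap G_\rho$ and $Y:=JB$. The group $Y$ normalizes $P$ and $J$, and it fixes $\rho$ and $\lambda$. Since $[K\cap Y,P]\le K\cap P=1$, we have $C\cap Y\le\Ker(\lambda)$. Hence, $cy\mapsto\lambda(c)$ defines an extension of $\lambda$ to $CY=\N_{KY}(J)$ which is trivial on $J$. It follows that $\rho$ extends to $KY$.

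Finally, $T$ normalizes $KP\langle z\rangle$, so $T=K\N_T(P\langle z\rangle)$ by the Frattini argument. An element of $\N_T(P\langle z\rangle)$ normalizes $P$ and maps $z$ into $Kz\cap P\langle z\rangle=\{z\}$. Thus $T\le KY$.
\end{proof}

We come to the main result of this section. Part (ii) uses a class function supported on a single coset, an idea taken from \cite[Lemma~2.3]{HH}. The argument there relies on induction theorems for $\pi$-special characters which fail in groups of even order. We replace these by a parity count inside the normal subgroup and by Dade's theorem. The weight space argument in part (i) is similar to \cite[Lemma~2.1]{HH}.

\begin{Prop}\label{key}
Let $E\le R\le M\le N_1$ be normal subgroups of odd order of a solvable group $G$. Assume that $E$ and $M/R$ are $p$-groups, $R/E$ is a nilpotent $p'$-group and $N_1/M$ is a $p'$-group. Let $\theta\in\Irr(E)$ be faithful such that $(G,E,\theta)$ is a limit and all characters in $\Irr(G|\theta)$ are monomial. Then the following holds:
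\begin{enumerate}[(i)]
\item $R=E\times K$, where $K:=\OO_{p'}(R)$.
\item Let $K_0\le K$ be normal in $N_1$, and let $\rho_0\in\Irr(K_0)$ be fixed by a $p'$-element $b\in N_1$. Regard $E$ as a subgroup of the $p$-group $D:=M_{\rho_0}K/K$. Then every $b$-invariant $\alpha\in\Irr(D|\theta)$ is $b$-monomial.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) By Lemma~\ref{structure}, $\theta$ is $G$-invariant and $V:=E/\Z(E)$ is anisotropic. Also, $\Z(E)\le\Z(G)$. The invariant $p$-special character $\theta$ lies under a $p$-special $\chi\in\Irr(G)$, and $\chi_R$ is a multiple of the canonical extension $\hat\theta$ of $\theta$ (see \cite[Chapter~2]{Isaacs2}). Write $\chi=\mu^G$ with a linear character $\mu$ of $H\le G$. Then $\Z(E)\le H$ and $|G:H|$ is a power of $p$. So $H$ contains a $p$-complement $K$ of $R$. By Mackey's formula, $(\mu_{H\cap R})^R$ is a multiple of $\hat\theta$. Its restriction to $E$ is $(\mu_{H\cap E})^E$. Frobenius reciprocity gives
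\[[\mu_{H\cap E},\theta_{H\cap E}]=[\mu_{H\cap R},\hat\theta_{H\cap R}]>0.\]
In a module affording $\hat\theta$, the group $K$ therefore acts by scalars on the non-zero weight space $\mathcal W$ of $\mu_{H\cap E}$.

The subspace $U:=(H\cap E)/\Z(E)$ is totally isotropic. The preimage $C:=\C_E(H\cap E)$ of $U^\perp$ stabilizes $\mathcal W$. Thus $[C,K]$ and $[C,K,C]$ act trivially on $\mathcal W$. As $[C,K,C]\le\Z(E)$ and $\theta$ is faithful, we get $[C,K,C]=1$. This means that $[U^\perp,K]\le U$. By coprime action, $[U,K]$ is its own orthogonal space in $[V,K]=[V,R]$. Since $[U,K]=U\cap[V,R]$ is $H$-invariant, the anisotropic $G$-module $[V,R]$ is hyperbolic for $H$. Theorem~\ref{known}\eqref{dadehyp} implies $[V,R]=0$. Hence, $K$ centralizes $E$.

(ii) Let $P$ be a Sylow $p$-subgroup of $M$, so that $M=KP$ and $G=K\N_G(P)$. Let $\Omega$ be the $K$-orbit of $\rho_0$. We replace $b$ by an element of $Kb$ which normalizes $P$. This is still a $p'$-element of $N_1$, it stabilizes $\Omega$, and its action on $D$ is unchanged. Choose $\rho\in\Irr(K)$ and $T$ as in Lemma~\ref{good}, and let $\tilde\rho$ be an extension of $\rho$ to $T$. Set $I:=G_\rho$ and $M_0:=I\cap M$. Then $M_0/K=D$. Let $\hat\rho$ be the canonical extension of $\rho$ to $M_0$, which is $I$-invariant. By Gallagher's theorem, $\phi:=\hat\rho\alpha\in\Irr(M_0)$.

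We will use the following standard fact twice (see \cite[Lemma~2.11(a)]{Isaacs2}). For $K\le Y\le I$, restriction is a bijection
\begin{equation}\label{res}
\Irr(YM_0|\hat\rho)\to\Irr(Y|\hat\rho_{Y\cap M_0}).
\end{equation}

\textbf{Step~1:} Some $\xi\in\Irr(I_\phi|\phi)$ does not vanish identically on $M_0b$.\\
By \eqref{res}, there is a unique extension of $\hat\rho$ to $M_0\langle b\rangle$ which agrees with $\tilde\rho$ on $K\langle b\rangle$. Let $\hat\phi$ be its product with the canonical extension of $\alpha$ to $M_0\langle b\rangle/K$. Suppose that $g\in I_\phi$ stabilizes the coset $M_0b$. The complements of $D$ in $M_0\langle b\rangle/K$ are conjugate. So after multiplying $g$ by an element of $M_0$, we have $g\in T$. Then $g$ fixes both factors of $\hat\phi$ by uniqueness. Hence, the stabilizer of $M_0b$ in $I_\phi$ fixes $\hat\phi$.

Let $f$ be the class function of $M_0\langle b\rangle$ which equals $\hat\phi$ on $M_0b$ and vanishes elsewhere. It is a linear combination with non-zero coefficients of the distinct extensions of $\phi$. So $f\ne0$, and $f^{I_\phi}$ is a linear combination of $\Irr(I_\phi|\phi)$. By the previous paragraph, $f^{I_\phi}$ agrees on $M_0b$ with a positive multiple of $f$. This yields $\xi$.

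\textbf{Step~2:} There is a subgroup $X\le I/K$ containing $D$ and $Kb$ such that $\alpha$ lies under a monomial character $\delta\in\Irr(X)$ of $p$-power degree.\\
The character $\xi^G$ is irreducible and lies over $\theta$. Hence, $\xi^G=\mu^G$ for a linear character $\mu$ of some $H\le G$. Since $\mu_p$ is trivial on $H\cap K$, it defines a linear character $\sigma$ of $HK/K$. We have $\mu^{HK}=\sigma\cdot(\mu_{p'})^{HK}$, so $(\mu_{p'})^{HK}$ is irreducible. After conjugating $(H,\mu)$, we may assume that it lies over $\rho$. Let $\eta$ be its Clifford correspondent on $Y:=HK\cap I$. Then
\[(\sigma_Y\eta)^I=\xi^I.\]

The degree $\eta(1)$ divides $|K:H\cap K|$ and is therefore odd. Write $\eta_{Y\cap M_0}=\hat\rho_{Y\cap M_0}\Gamma$, where $\Gamma$ is a character of the $p$-group $(Y\cap M_0)/K$. Consider the Galois automorphism which inverts the roots of unity of $p$-power order and fixes those of $p'$-order. It fixes $\mu_{p'}$ and $\rho$, hence also $\eta$, $\hat\rho$ and $\Gamma$. So $\Gamma$ is a real character of odd degree of a group of odd order. It follows that $\Gamma$ has a principal constituent, i.\,e. $\eta$ lies over $\hat\rho_{Y\cap M_0}$.

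By \eqref{res}, $\eta$ extends to some $\hat\eta\in\Irr(YM_0|\hat\rho)$. With $\delta:=(\sigma_Y)^{YM_0}$, the character
\[(\sigma_Y\eta)^{YM_0}=\delta\hat\eta\]
induces to $\xi^I$. Thus $\delta$ is a monomial irreducible character of $X:=YM_0/K$ of $p$-power degree. After conjugating in $I$, we may assume that $\delta\hat\eta$ lies over $\phi$. This means that $\delta$ lies over $\alpha$. By the uniqueness of the Clifford correspondent, $\xi$ is induced from $(YM_0)_\phi$. According to Step~1, some $I_\phi$-conjugate of this subgroup meets $M_0b$. After one more conjugation in $I_\phi$, we have $b\in YM_0$.

\textbf{Step~3:} $\alpha$ is $b$-monomial.\\
The group $J:=X\cap(N_1/K)$ is normal in $X$. It contains $Kb$, and $D$ is its normal Sylow $p$-subgroup. Let $\hat\alpha$ be an irreducible constituent of $\delta_J$ lying over $\alpha$. Since $\hat\alpha$ has $p$-power degree, it extends $\alpha$. By Theorem~\ref{known}\eqref{dademon}, $\hat\alpha=\nu^J$ for a linear character $\nu$ of a subgroup $J_0$ of $p$-power index in $J$. By Hall's theorem, we may assume that $Kb\in J_0$. Now $J=J_0D$ and $\alpha=(\nu_{J_0\cap D})^D$, as desired.
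\end{proof}

\section{Normal subgroups}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{mainlocal}]
Let $F:=\F(N)$. We prove the following statement.
\begin{itemize}
\item[$(*)$] If $F\le L\unlhd N$ and $\phi\in\Irr(L)$ lies under $\chi$, then the limits of $(N,L,\phi)$ have nilpotent sections.
\end{itemize}
For $L=N$ this provides a limit $(T,T,\psi)$ such that $T/\Ker(\psi)$ is nilpotent. Then $\psi$ and $\chi=\psi^N$ are monomial.

Let $(L,\phi)$ be a counterexample to $(*)$ with $|L|$ minimal. Then $F<L$. By Lemmas~\ref{structure} and \ref{unique}, there is a prime divisor $p$ of $\chi(1)$ such that $N$ has non-abelian Sylow $p$-subgroups and
\begin{equation}\label{contra}
\text{no reduction of $(N,L,\phi)$ has a $p$-nilpotent section.}
\end{equation}
We consider the following normal subgroups of $G$:
\[E:=\OO_p(N),\qquad R:=\OO^{pp'p}(N)F,\qquad M:=\OO^{p'}(\OO^p(N))F,\qquad N_1:=\OO^p(N)F.\]
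The factors $M/R$ and $N/N_1$ are $p$-groups, and $N_1/M$ is a $p'$-group. By hypothesis, $\OO^{pp'p}(N)E/E$ is nilpotent. It has no non-trivial $p$-quotient, so $R/E$ is a nilpotent $p'$-group.

\textbf{Step~1:} $\OO^p(L/F)=L/F$.\\
Suppose that $L_1/F:=\OO^p(L/F)<L/F$. Let $\phi_1\in\Irr(L_1)$ lie under $\phi$. By minimality, a limit $(T,T\cap L_1,\phi_1^*)$ of $(N,L_1,\phi_1)$ has a nilpotent section $(T\cap L_1)/Z$. Then $(T\cap L)/Z$ is $p$-nilpotent. The center of the reduction of $(N,L,\phi)$ given by (R2) contains $Z$. This contradicts \eqref{contra}.

It follows that $L\le N_1$. Let $L_0/F:=\OO^{p'}(L/F)$. Then $E\le L_0\le M$, and $L/L_0$ is a non-trivial $p'$-group. Choose $\phi_0\in\Irr(L_0)$ under $\phi$ and $\theta\in\Irr(E)$ under $\phi_0$. By minimality,
\begin{equation}\label{lower}
\text{the limits of $(N,L_0,\phi_0)$ have nilpotent sections.}
\end{equation}

\textbf{Step~2:} Reduction inside $E$.\\
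Let $(G^*,E^*,\theta^*)$ be a limit of $(G,E,\theta)$. Then $\theta^*$ is $G^*$-invariant, and all characters in $\Irr(G^*|\theta^*)$ are monomial by (R3). We intersect $G$, $N$, $N_1$, $M$, $R$, $L$, $L_0$ and $E$ with $G^*$ and factor out $\Ker(\theta^*)$. The characters $\phi$, $\phi_0$ and $\theta$ are replaced according to (R2). We keep the old names for the new objects.

This preserves the inclusions among these groups, the stated properties of their factors, and the assertions \eqref{contra} and \eqref{lower}. The remainder of the proof uses only these facts and the hypotheses of Proposition~\ref{key}, which now hold. In particular, $R=E\times K$ with a nilpotent $p'$-group $K\unlhd G$. Bars will denote images in $G/K$.

\textbf{Step~3:} Reduction inside $L_0$.\\
Let $K_0:=K\cap L_0$, and note that $L_0/K_0$ is a $p$-group. Choose $\rho_0\in\Irr(K_0)$ under $\phi_0$ and set $D:=\overline{M_{\rho_0}}$. Let $(T_0,T_0\cap K_0,\rho_0^*)$ be a limit of $(N,K_0,\rho_0)$. Since $K_0$ is nilpotent, $\rho_0^*$ is $T_0$-invariant. By (R1), $T_0K_0=N_{\rho_0}$ and therefore $\overline{T_0\cap M}=D$. Moreover, $E\le T_0$, because $E$ centralizes $K_0$.

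By (R2), we obtain a reduction of $(N,L_0,\phi_0)$ with first entry $T_0$. We continue it to a limit by minimal steps. We claim that every triple $(T,T\cap L_0,\psi)$ on the way, with center $Z$ and central character $\lambda$, has the following properties. Here $\lambda_p$ is regarded as a character of $\overline Z$.
\begin{enumerate}[(a)]
\item $\psi_{T\cap K_0}$ is a multiple of a $T$-invariant irreducible character.
\item Every irreducible character of $\overline{T\cap M}$ lying over $\lambda_p$ induces to a member of $\Irr(D|\theta)$.
\end{enumerate}
Both hold for $T=T_0$, since $\Z(E)\le Z$ and $\theta$ is the only irreducible character of $E$ over $\lambda_{\Z(E)}$. Suppose that they hold for $T$, and consider a minimal step given by $(A,\mu)$.

Assume first that $A/Z$ is a $p$-group. Then $\mu_{p'}$ is the only extension of $\lambda_{p'}$ to $A$ of $p'$-order. So $T_\mu$ is the stabilizer of $\mu_p\in\Irr(\overline A)$ in $T$. In particular, $T\cap K\le T_\mu$ and (a) is preserved. Also, $\overline{T_\mu\cap M}$ is the stabilizer of $\mu_p$ in $\overline{T\cap M}$. The new central character extends $\mu$, so (b) is preserved by the Clifford correspondence.

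Now let $A/Z$ be a $p'$-group. Then $A\le(T\cap K_0)Z$ and $A=(A\cap K_0)Z$. Hence, $T_\mu$ is the stabilizer of $\mu_{A\cap K_0}$. This character lies under the invariant character in (a). It follows that $T=T_\mu(T\cap K_0)$, and that the Clifford correspondent of the character in (a) is $T_\mu$-invariant. This gives (a) for the new triple. Since $\overline{T_\mu\cap M}=\overline{T\cap M}$, we also obtain (b).

\textbf{Step~4:} The final contradiction.\\
From now on, $(T,T\cap L_0,\psi)$ is the limit reached in Step~3. Its section is nilpotent by \eqref{lower}. By Lemma~\ref{structure}, the Sylow $p$-subgroup $V$ of $(T\cap L_0)/Z$ is an anisotropic symplectic $\FF_pT$-module. We will show that $T\cap L$ centralizes $V$.

Let $\tilde Z$, $\tilde E$, $\tilde L$ and $\tilde D$ be the images of $Z$, $T\cap L_0$, $T\cap L$ and $T\cap M$ in $\tilde T:=\overline T/\Ker(\lambda_p)$. Then $\tilde Z\le\tilde E\le\tilde D$ are normal $p$-subgroups of $\tilde T$. The group $\tilde Z=\Z(\tilde E)$ is cyclic and central in $\tilde T$, and $\tilde E/\tilde Z\cong V$ as symplectic modules. The image of $T\cap N_1$ has the form $\tilde D\rtimes H$ for a $p'$-group $H$. Furthermore, $\tilde L=\tilde E\rtimes H_0$ with $H_0:=H\cap\tilde L\unlhd H$.

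Since $V$ is completely reducible, $\tilde D$ centralizes $V$. An automorphism of $\tilde E$ which is trivial on $\tilde Z$ and on $V$ is inner, because $|\Hom(V,\tilde Z)|\le|V|$. Hence, $\tilde D$ is the central product of $\tilde E$ and $C:=\C_{\tilde D}(\tilde E)$ over $\tilde Z$. We have
\[[C,H_0]\le C\cap\tilde L=C\cap\tilde E=\tilde Z,\]
so $H_0$ centralizes $C$ by coprime action.

Again by coprime action, there is an $H$-invariant $\gamma\in\Irr(C|\lambda_p)$. Among the $H$-invariant pairs $(Y,\eta)$ with $Y\le C$ and $\eta^C=\gamma$, choose one with $|Y|$ minimal. Then $\tilde Z\le Y$. For every normal subgroup $A$ of $YH$ inside $Y$, Glauberman's lemma provides an $H$-invariant irreducible constituent of $\eta_A$. By minimality, this constituent is also $Y$-invariant. Thus $(YH,Y,\eta)$ is a limit, and $V':=Y/\Z(\eta)$ is a symplectic $\FF_pH$-module. Note that $H_0$ centralizes $V'$.

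Let $\vartheta$ be the unique irreducible character of $\tilde E$ over $\lambda_p$. The central product $\vartheta\cdot\eta\in\Irr(\tilde EY)$ is $H$-invariant, and
\[\tilde EY/\Z(\vartheta\cdot\eta)\cong V\perp V'.\]
This character induces to $\vartheta\cdot\gamma\in\Irr(\tilde D)$. By (b), its inflation to a subgroup of $\overline{T\cap M}$ induces to some $\alpha\in\Irr(D|\theta)$.

Every $h\in H$ is the image of a $p'$-element $b\in T\cap N_1$. This element fixes $\rho_0$ and $\alpha$. By Proposition~\ref{key}, $\alpha$ is $b$-monomial. Lemma~\ref{hyp} shows that $V\perp V'$ is hyperbolic for $\langle h\rangle$. By Theorem~\ref{known}\eqref{cyc}, there is an $H$-submodule $U=U^\perp$ of $V\perp V'$. Then $[U,H_0]$ is an $H$-submodule which is its own orthogonal space in
\[W:=[V\perp V',H_0]=[V,H_0]=[V,T\cap L].\]
Now $W$ is an anisotropic $\tilde T$-module, and $|\tilde T:H|$ is a power of $p$. Theorem~\ref{known}\eqref{dadehyp} forces $W=0$.

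Since $L/L_0$ is a $p'$-group, $V$ is a central Sylow $p$-subgroup of $(T\cap L)/Z$. So $(T\cap L)/Z$ is $p$-nilpotent. By (R2), there is a reduction $(T,T\cap L,\phi^*)$ of $(N,L,\phi)$ whose center contains $Z$. This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainheight}]
Let $G$ be an M-group with $N\unlhd G$. We argue by induction on $|N|$. If $X$ is a metanilpotent group, then $\OO^{p'}(\OO^p(X))$ is nilpotent and has no non-trivial $p'$-quotient. Hence, $\OO^{pp'p}(X)=1$. So if $N$ has Fitting height at most $3$, then $\OO^{pp'p}(N)$ is nilpotent for every prime $p$, and Theorem~\ref{mainlocal} applies.

Otherwise the last non-trivial term $W$ of the lower Fitting series of $N$ lies in $A$. It is nilpotent and therefore abelian. Let $X\unlhd G$ be the preceding term, so that $W$ is the nilpotent residual of $X$. The Carter subgroups of $X$ are conjugate, self-normalizing complements of $W$ (see \cite[Satz~VI.7.15]{Huppert}). By the Frattini argument, $W$ has a complement in $G$.

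Let $\chi\in\Irr(N)$ lie over $\mu\in\Irr(W)$. Then $\mu$ extends to a linear character $\hat\mu$ of $G_\mu$. For every $\psi\in\Irr(G_\mu/W)$, the character $\hat\mu\psi$ is monomial by (R3). Hence, $G_\mu/W$ is an M-group. Its normal subgroup $N_\mu/W$ inherits the hypothesis on $N$, so it is an M-group by induction. By Gallagher's theorem, $\chi=(\hat\mu_{N_\mu}\tau)^N$ for some $\tau\in\Irr(N_\mu/W)$. Thus $\chi$ is monomial.
\end{proof}

The case of Fitting height at most $3$ extends to subnormal subgroups. Indeed, let $S$ be subnormal in an M-group, of odd order and of Fitting height at most $3$. The normal closure of $S$ also has odd order and Fitting height at most $3$, so it is an M-group. Applying Theorem~\ref{mainheight} along a subnormal series, we see that $S$ is an M-group.

For a concrete example, consider the M-group of order $3^{19}\cdot7^{49}\cdot19^7$ constructed in \cite[Theorem~B]{HH}. It has Fitting height $4$ and is not a super M-group. It has an elementary abelian normal subgroup of order $7^{42}$ whose quotient has Fitting height $3$. By Theorem~\ref{mainheight}, all its subnormal subgroups are nevertheless M-groups.

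The first case left open is that of a normal subgroup of Fitting height $4$ in which the last non-trivial term of the lower Fitting series is non-abelian. There the group $K$ in the proof of Theorem~\ref{mainlocal} can have Fitting height $2$, and we have no substitute for Lemma~\ref{good}.

\end{document}
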